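\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Hyper-atoms and a bounded number of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Hamidoune's $\frac{2|G|}3$--Theorem. Let $S\ni0$ be a finite generating subset of an abelian group $G$, let $H$ be a hyper-atom of $S$, and let $T$ be a finite set with $2\le|S|\le|T|$ and $|S|+|T|-1\le\frac45|G|$. We prove the following, with an absolute constant $c$:

If $|T+X|<|T|+|S|$ for every $X\subset S$ with $|X|\le c$, then $S$ is an arithmetic progression modulo $H$.

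We also show that $c$ translates of $T$ always attain the isoperimetric bound $|T|+\kappa_1(S)$. The displayed implication is false for $c=3$. For aperiodic critical pairs, the whole conclusion of the $\frac{2|G|}3$--Theorem holds up to $|S+T|=\frac45|G|$, and this is sharp.
\end{abstract}

\section{Introduction}

The {\em period} of a subset $A$ of an abelian group is the subgroup $\{x:A+x=A\}$, and $A$ is {\em aperiodic} if this subgroup is zero. The starting point of the critical pair theory is the following inequality.

\begin{theirtheorem}[Kneser, see \cite{tv}]\label{kneser}
If $A_1,\dots,A_j$ are finite nonempty sets whose sum has period $K$, then $|A_1+\dots+A_j|\ge|A_1|+\dots+|A_j|-(j-1)|K|$.
\end{theirtheorem}

The pairs with $|S+T|<|S|+|T|$ were described by Kemperman \cite{kemp}, and in a dual way by Lev \cite{lev}. Hamidoune \cite{hyper} found that, for sumsets of moderate density, the subgroup in this description depends on one summand only.

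Let $S\ne G$ be a finite generating subset of $G$ with $0\in S$. Its {\em connectivity} is
$$\kappa_1(S)=\min\{|X+S|-|X| : 0<|X|<\infty,\ X+S\ne G\}.$$
A set attaining the minimum is a {\em $1$--fragment}. A {\em hyper-atom} is a largest subgroup which is a $1$--fragment. A set is {\em $H$--quasi-periodic} if its part outside some $H$--coset is a union of $H$--cosets.

The $\frac{2|G|}3$--Theorem \cite{hyper} assumes that $2\le|S|\le|T|$, that $S+T$ is aperiodic and that $|S+T|=|S|+|T|-1\le\frac{2|G|+2}3$. It concludes that, for a hyper-atom $H$ of $S$, both sets are $H$--quasi-periodic and are progressions with the same difference modulo $H$. Later work treats larger densities, with a subgroup that may depend on both sets \cite{hyper2}, and the case $|S+T|=|S|+|T|$ \cite{gry,hsmall}. All these results assume a bound on the whole sumset.

Bollob\'as, Leader and Tiba \cite{blt} discovered that in $\Z$ and $\Z/p\Z$ much less is needed. They showed that a bounded number of translates of $T$ by elements of $S$ attains the Cauchy--Davenport bound, and they proved corresponding inverse theorems. Fox, Luo, Pham and Zhou \cite{flpz} reduced this number to three for the direct inequality at small density in $\Z/p\Z$. Jing and Mudgal \cite{jm} treated connected compact groups and $\Z^d$. For general abelian groups, \cite[Theorem 8]{blt} is an approximate statement, in which a small proportion of each set is discarded.

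Our main result is exact and holds in every abelian group.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $S$ be a finite generating subset of an abelian group $G$ with $0\in S$, and let $T\subset G$ be a finite set with
\begin{equation}\label{range}
2\le|S|\le|T|\quad\mbox{and}\quad |S|+|T|-1\le\max\Big(\frac{4|G|}5,\ |G|-|S|\Big).
\end{equation}
Let $H$ be a hyper-atom of $S$ and let $\phi:G\to G/H$ be the canonical morphism.
\begin{itemize}
\item[(i)] Some $X\subset S$ with $|X|\le c$ satisfies $|T+X|\ge|T|+\kappa_1(S)$.
\item[(ii)] If $\phi(S)$ is not an arithmetic progression, then some $X\subset S$ with $|X|\le c$ satisfies $|T+X|\ge|T|+|S|$.
\end{itemize}
\end{theorem}

Thus $c$ translates already force the progression structure of $S$, and no aperiodicity is required. Part (i) is a Kneser-type inequality for boundedly many translates. For $G=\Z/p\Z$ we recover, in the range (\ref{range}), the Cauchy--Davenport and Vosper-type statements of \cite{blt}.

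Under the hypothesis of Theorem \ref{main}(ii) nothing exact can be said about the shape of $T$, since a few stray points may have little effect on a bounded number of translates. If the whole sumset is critical, then $T$ is controlled too, and the optimal density is $\frac45$.

\begin{theorem}\label{crit}
Let $S,H,\phi$ be as above and let $T$ be a finite set with $2\le|S|\le|T|$. Suppose that $S+T$ is aperiodic and that $|S+T|=|S|+|T|-1\le\frac45|G|$. Then $S$ and $T$ are $H$--quasi-periodic, and $\phi(S),\phi(T)$ are arithmetic progressions with the same difference. The statement is false with $\frac45|G|+1$ in place of $\frac45|G|$.
\end{theorem}

Theorem \ref{crit} is a short deduction from the Kemperman--Lev description, and almost all of our work goes into Theorem \ref{main}. In Section 6 we show that three translates, which suffice in $\Z$ \cite{blt}, do not suffice for (ii) in $\Z\times\Z/18\Z$. We expect that $c=4$ is admissible, but we have not proved this: our argument uses compactness and gives no explicit value.

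The proof runs Hamidoune's isoperimetric method in an ultraproduct, where the boundary produced by finitely many translates becomes submodular. Section 3 obtains approximate structure in this way, and Section 4 turns it into exact inequalities. Several ideas are borrowed. The coset-filling in Lemma \ref{vosper} is the purification of \cite{bdm}. Lemma \ref{cylinder} starts from the device of \cite{blt}, namely two extreme translates and a random third. Recovering a circle from very small near-extremal sets is in the spirit of Tao \cite{tao}, and ultraproducts were applied to the stability of Kneser's Theorem by Griesmer \cite{gri}.

\section{Terminology and preliminaries}

We use the following results of Hamidoune. Part (ii) is \cite[Theorem 4.6]{hvosp}, and both parts are also proved in \cite[Section 2]{hyper}.

\begin{theirtheorem}\label{ham}
Let $S\neq G$ be a finite generating subset of $G$ with $0\in S$.
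\begin{itemize}
\item[(i)] Some subgroup is a $1$--fragment of $S$, and $\kappa_1(S)\ge|S|/2$.
\item[(ii)] Suppose that $G$ is finite, that $|S|\le(|G|+1)/2$ and that $S$ is not an arithmetic progression. If some set $Y$ satisfies $|Y|\ge2$ and $|Y+S|\le\min(|G|-2,|Y|+|S|-1)$, then some subgroup does.
\end{itemize}
\end{theirtheorem}

The {\em width} $w(S)$ is the least value of $u|K|$, where $K$ is a finite proper subgroup and $S\subset a+\{0,d,\dots,ud\}+K$ for some $a,d\in G$. Since $S$ generates $G$, the element $d$ then generates $G/K$.

\medskip
From now until the end of Section 4, $G$ is an ultraproduct of a sequence of finite abelian groups, and $S$ is an ultraproduct of generating subsets containing $0$, with $|S|\ge2$. Subsets and subgroups of $G$ are internal, $|A|$ is the internal cardinality, and facts about finite groups are used by transfer. The word {\em finite} keeps its ordinary meaning. Greek constants are ordinary real numbers, and $o(1)$ denotes an infinitesimal. Constant sequences are allowed.

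For a hyperinteger $k$, let $\mu(k)\in[0,\infty]$ be the standard part of $k/(|S|-1)$. Put $\mu(A)=\mu(|A|)$ and $n=\mu(G)$. Note that $\mu(S)\ge1$. A set of measure $0$ is {\em null}. We write $A\approx B$ if the symmetric difference is null, and ``a.e.'' means up to a null set. Define
$$F(A)=\sup\{\mu((A+X)\sm A) : 0\in X\subset S,\ X\mbox{ finite}\}.$$
This value does not change if $A$ is translated or altered by a null set, or if $S$ is replaced by $S-b$ with $b\in S$.

By countable saturation, an increasing sequence $A_j$ with $\mu(A_j\sm A_1)$ bounded has a {\em limit}: a set $A\supset\bigcup A_j$ with $\mu(A\sm A_j)\to0$. Clearly $F(A)\le\liminf F(A_j)$. A nonempty family of sets of bounded measure which is closed under limits has a member that is maximal up to null sets.

Suppose $F(A)<\infty$. Take $X_1\subset X_2\subset\cdots$ approaching the supremum, let $A^+$ be the limit of the sets $A+X_j$, and put $A^*=G\sm A^+$. Then $\mu(A^+\sm A)=F(A)$. Up to null sets, $A^+$ is the least set containing a.e.\ each $A+b$, $b\in S$. The maximum of $|(A+b)\sm A^+|$ over $b\in S$ is attained, so
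\begin{equation}\label{pairs}
\mbox{only $o(|S|^2)$ pairs $(a,b)\in A\times S$ have $a+b\notin A^+$.}
\end{equation}
After deleting a null set we may therefore make $A$ {\em clean}, meaning that $a+S\subset A^+$ a.e.\ for every $a\in A$.

We say that $A$ {\em covers} $Z$ if, for some $\delta>0$, each $z\in Z$ has at least $\delta|S|$ representations $z=a+b$ with $a\in A$, $b\in S$. By (\ref{pairs}), we then have $Z\subset A^+$ a.e. Null changes of $A$ do not affect covering.

Call $A$ {\em separating} if $F(A)<\infty$, $\mu(A)>0$ and $\mu(A^*)>0$. In that case $-A^*$ is also separating, with $F(-A^*)\le F(A)$ and $-A\subset(-A^*)^*$ a.e. Our standing assumption is:
\begin{equation}\label{standing}
n\ge5/2,\mbox{ and some separating set $A$ has $F(A)\le1$.}
\end{equation}
Let $\kappa\le1$ be the infimum of $F$ over separating sets. A {\em fragment} is a separating set with $F=\kappa$. Observe that
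\begin{equation}\label{iso}
F(A)\ge\kappa\quad\mbox{whenever $\mu(A)>0$ and $\mu(G\sm A)\ge\kappa$.}
\end{equation}
We call such a set {\em tight} if equality holds.

\begin{lemma}\label{uncross}
Let $A,B$ be tight, with $\mu(A\cap B)>0$ and $\mu(G\sm(A\cup B))\ge\kappa$. Then $A\cap B$ and $A\cup B$ are tight, and $(A\cap B)^+\approx A^+\cap B^+$.
\end{lemma}
\begin{proof}
We have $(A\cup B)^+\approx A^+\cup B^+$, and $(A\cap B)^+\subset A^+\cap B^+$ a.e. Moreover
$$\mu((A^+\cup B^+)\sm(A\cup B))+\mu((A^+\cap B^+)\sm(A\cap B))=F(A)+F(B)=2\kappa .$$
Now apply (\ref{iso}) to $A\cup B$ and to $A\cap B$.
\end{proof}

\begin{lemma}\label{rigid}
Let $0<\mu(A)<\infty$ and $F(A)<\infty$. Suppose that every $A\cap(A+e)$ is either null or $\approx A$. Then $A$ is a.e.\ a coset of a subgroup.
\end{lemma}
\begin{proof}
The set $K=\{e:|A\cap(A+e)|\ge|A|/2\}$ is a subgroup. By (\ref{pairs}) and Cauchy--Schwarz, the mean of $|(A+b)\cap(A+b')|/|A|$ over $b,b'\in S$ is not infinitesimal. Hence $\mu(K)>0$.

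Averaging over $e\in K$ gives $\sum_C|A\cap C|^2/|K|=(1-o(1))|A|$, where $C$ runs over the $K$--cosets. So $A$ almost fills some coset. It is null in every other coset, since otherwise some $e\notin K$ would give a non-null intersection. The other cosets therefore contribute $o(|A|)$ to the sum, and the lemma follows.
\end{proof}

\begin{lemma}\label{dich}
Either some subgroup is a fragment, or $\kappa=\mu(S)=1$ and there are fragments of arbitrarily small measure.
\end{lemma}
\begin{proof}
A separating set $A$ satisfies $\mu(A)+F(A)\ge\mu(S)\ge1$, and similarly $\mu(A^*)+F(A)\ge1$. If $\kappa<1$, both measures stay away from $0$ as $F(A)\to\kappa$, and saturation gives a fragment. If $\kappa=1$, a fragment exists by (\ref{standing}).

\step{Claim 1.} $\kappa>0$.

Let $A$ be a fragment with $F(A)=0$. Then $A+b\approx A$ for all $b\in S$, uniformly in $b$. The function $g(z)=|A\cap(z+S)|/|S|$ changes by $o(1)$ when an element of $S$ is added to $z$. By (\ref{pairs}), applied to $A$ and to $G\sm A$, it takes values $1-o(1)$ and $o(1)$. As $S$ generates $G$, we have $g(z)=\frac12+o(1)$ for some $z$.

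Put $P=\{b\in S:z+b\in A\}$. For almost all pairs $(b,b')\in P\times(S\sm P)$, the point $(z+b)+b'$ lies in $A$, while $(z+b')+b$ does not. This is absurd.

\step{Claim 2.} Some fragment has finite measure.

Suppose not, and take a fragment $A$. Passing to $-A^*$ if necessary, assume $|A|\le|G|/2$. Then $|G\sm(A\cup(A+e))|\ge|A\cap(A+e)|$. By Lemma \ref{uncross}, $A\cap(A+e)$ is a fragment whenever its measure is at least $1$. Its size changes by $O(|S|)$ when an element of $S$ is added to $e$. Following a path from $0$ to $e$, we see that all these intersections must have infinite measure.

One of them has size at most $|G|/4$, so we may assume $|A|\le|G|/4$. Put $D=A^+\sm A$. Then
$$\kappa=F(A\cap(A+e))\le\mu(D\cap(A^++e))+\mu((D+e)\cap A^+)$$
for all $e$. Averaging over $e\in G$ gives $\kappa\le\kappa/2$, contrary to Claim 1.

\smallskip
Let $\alpha$ be the infimum of the measures of fragments. If $\alpha=0$, the first inequality of the proof gives $\kappa=\mu(S)=1$. If $\alpha>0$, every fragment has $\mu(A^*)\ge\alpha$, so saturation gives a fragment $A$ with $\mu(A)=\alpha$. We have $\mu(G\sm(A\cup(A+e)))\ge\kappa+\mu(A^*)-\alpha\ge\kappa$ for every $e$. By Lemma \ref{uncross} and minimality, Lemma \ref{rigid} applies to $A$.
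\end{proof}

We also note that
\begin{equation}\label{wlow}
\mu(w(S))\ge\kappa .
\end{equation}
Indeed, suppose that $K$ realizes the width and that $\mu(w(S))<\kappa$. If $K$ is null, then $\mu(S)<1$. Otherwise $\mu(S+K)\le2<n$, so $K$ is separating with $F(K)<\kappa$. Both are impossible.

\section{Hyper-atoms}

In the next three lemmas, $H$ is a subgroup which is a fragment and $\phi:G\to G/H$ is the canonical morphism. Put $h=\mu(H)$, $q=|G/H|$ and $|\phi(S)|=u+1$. Then $u$ is finite and
$$uh=\kappa\le1\le\mu(S),\qquad q\ge5u/2 .$$
The {\em density} of $A$ in a coset $C$ is $\mu(A\cap C)/h$. The densities $\sigma_l$ of $S$ in the cosets which it meets satisfy
\begin{equation}\label{holes}
\sum_l(1-\sigma_l)\le1 .
\end{equation}
If the density of $A$ in $C$ and the density of $S$ in $C'$ have sum greater than $1$, then $A$ covers $C+C'$.

\begin{lemma}\label{reduced}
Let $F(A)<\infty$. After deleting a null set, the densities of $A$ in the cosets which it meets are bounded away from $0$. If $u\ge2$, only finitely many of them are at most $\frac12$.
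\end{lemma}
\begin{proof}
Make $A$ clean, and take $b\in S$ in a coset where $S$ has its largest density $\sigma\ge u/(u+1)$. Let $\theta<\sigma$. If $A$ meets $C$ with density at most $\theta$, then $A^+\sm(A+b)$ has measure at least $(\sigma-\theta)h$ in $C+b$. Its total measure is $F(A)$, so there are finitely many such $C$. Take $\theta=\frac13$ and delete the parts of density $0$. For $u\ge2$ we may take $\theta=\frac12$.
\end{proof}

A set with the first property in Lemma \ref{reduced} will be called {\em reduced}.

\begin{lemma}\label{vosper}
Suppose that $H$ is maximal under inclusion among the subgroups which are fragments, and that $\phi(S)$ is not an arithmetic progression. Then $u\ge2$, $q\ge7$, and
\begin{equation}\label{vos}
|Y+\phi(S)|\ge\min(q-1,\,|Y|+u+1)\quad\mbox{for all $Y\subset G/H$ with $|Y|\ge2$.}
\end{equation}
Moreover, if $F(A)\le1$, $\mu(A)>h$ and $\mu(A^*)>h$, then $F(A)\ge(u+1)h$.
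\end{lemma}
\begin{proof}
If (\ref{vos}) fails, Theorem \ref{ham}(ii) gives a nonzero subgroup of $G/H$ whose preimage is a fragment. This contradicts maximality.

Clearly $u\ge2$. If $q\le6$, then $u=2$ and $q\in\{5,6\}$. Every $3$--subset of $\Z/5\Z$ is a progression. A $3$--subset of $\Z/6\Z$ which is not a progression contains a coset of $Y=\{0,3\}$, and so violates (\ref{vos}). Hence $q\ge7$.

Put $B=A^*$, and reduce $A$ and $-B$. We shall modify the pair $(A,B)$ while keeping three properties:
\begin{itemize}
\item $(A+b)\cap B$ is null for every $b\in S$;
\item both sets have measure greater than $h$;
\item the {\em gap} $\mu(G\sm(A\cup B))$ does not increase.
\end{itemize}
Initially the gap is $F(A)$. In particular we always have $\mu(A)+\mu(B)\ge n-1\ge3n/5>4h$.

A {\em conflict} is a pair of cosets $(C,C')$ such that $C'\subset C+S$, $C$ meets $A$ and $C'$ meets $B$. The two densities have sum at most $1$, so by Lemma \ref{reduced} there are finitely many conflicts.

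Take a conflict, and suppose that $\mu(B)\ge2h$. The set $(A\cap C)^+$ lies a.e.\ in $C+S$, avoids $B$ a.e., and has measure at least $\mu(A\cap C)+\kappa$. Since $\mu(C+S)=h+\kappa$, we get
$$\mu(B\cap(C+S))\le\mu(C\sm A)<h .$$
Replace $(A,B)$ by $(A\cup C,\ B\sm(C+S))$. This keeps the three properties, removes a conflict and creates none. If $\mu(B)<2h$, then $\mu(A)\ge2h$, and we use $(A\sm(C'-S),\ B\cup C')$ instead.

When no conflict is left, $\phi(A)+\phi(S)$ is disjoint from $\phi(B)$, and both $\phi(A)$ and $\phi(B)$ have at least two elements. By (\ref{vos}), the gap is at least $(u+1)h$.
\end{proof}

Now let $\phi(S)$ be a progression. After translating $S$, we may write $G/H=\Z/q\Z$ and $\phi(S)=[0,u]$. Put $C_i=\phi^{-1}(i)$ and $A_i=A\cap C_i$. In the next lemma we divide $\mu$, $F$ and $\kappa$ by $h$, so that cosets have measure $1$ and $\kappa=u$. As $q\ge u+2$, the sets $C_i$ and $C_i\cup C_{i+1}$ are tight.

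\begin{lemma}\label{two}
Let $A\subset C_0\cup C_1$ be tight, and suppose that $\alpha_i=\mu(A_i)>0$ for $i=0,1$. Then $A$ covers $M=C_1\cup\dots\cup C_u$.
\end{lemma}
\begin{proof}
The complement of $C_0\cup C_1$ has measure at least $u$, so Lemma \ref{uncross} applies to any two tight subsets of $C_0\cup C_1$ with non-null intersection. In particular, if $E\subset C_0\cup C_1$ is tight and neither part is null, then $E_0,E_1$ are tight and
\begin{equation}\label{shared}
E^+\cap M\approx E_0^+\cap M\approx E_1^+\cap M .
\end{equation}

\step{Claim.} $M\subset A^+$ a.e.

Take $E$ maximal among the tight sets with $A\subset E\subset C_0\cup C_1$ and $E^+\cap M\approx A^+\cap M$. Suppose that $E_i+e$ meets $E_j$ in positive measure, where $i,j\in\{0,1\}$. Then $E\cup(E_i+e)$ is tight and has the same part in $C_{1-j}$ as $E$. By (\ref{shared}) and maximality, $E_i+e\subset E_j$ a.e.

Lemma \ref{rigid} now shows that $E$ is a.e.\ a translate of $K+\{0,y\}$, where $K\subset H$ is a tight subgroup and $\phi(y)=1$. Since $F(K+\{0,y\})=F(K)$, the set $S+K+y$ has exactly one $K$--coset outside $S+K$. Every progression with difference $y$ in $S+K$ has at most $u+1$ terms. Hence $S+K$ is a single progression of at most $u+1$ cosets of $K$. Thus $u=F(K)\le u\mu(K)$, so $K=H$, and the claim follows.

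\smallskip
As $A_0$ is tight, the claim and (\ref{shared}) give $A_0^+\cap C_0\approx A_0$. Hence $\alpha_0\ge\sigma_0$. If $\sigma_0>\frac12$, then $A_0$ covers $C_0$, and so $\alpha_0=1$. The same holds for $\alpha_1$ and $\sigma_u$.

Fix $j\in[1,u]$. The coset $C_j$ is covered unless $\alpha_0+\sigma_j\le1$ and $\alpha_1+\sigma_{j-1}\le1$. Assume both inequalities. By (\ref{holes}),
$$\alpha_0=\sigma_0=1-\sigma_j>0,\qquad\alpha_1=\sigma_u=1-\sigma_{j-1}>0,$$
and the indices with $\sigma_l<1$ lie both in $\{0,j\}$ and in $\{j-1,u\}$. Since $j$ and $j-1$ are such indices, $j=u=1$. Neither $\sigma_0$ nor $\sigma_1$ can exceed $\frac12$, so both equal $\frac12$.

Now $A_0$ is a.e.\ a translate of $S_0$, and it is a.e.\ invariant under every element of $S_0-S_0$. By Lemma \ref{rigid}, $A_0$ is a.e.\ a coset of a subgroup $K_0$ of index $2$ in $H$, and $S_0$ lies in a $K_0$--coset. Similarly $S_1$ lies in, and almost fills, a coset of a subgroup $K_1$ of index $2$ in $H$. If $K_0=K_1$, then $F(K_0)=\frac12<\kappa$. So $K_0+K_1=H$, and $A_0$ covers $C_1$.
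\end{proof}

We return to the original units and treat the other alternative in Lemma \ref{dich}.

\begin{proposition}\label{circle}
If no subgroup is a fragment, then $\mu(w(S))=1$.
\end{proposition}
\begin{proof}
We have $\kappa=\mu(S)=1$, and there are arbitrarily small fragments.

\step{Claim 1.} No fragment lies in a coset of a proper subgroup $L$.

A tight set $E\subset L$ satisfies $\mu(E)\le F(E)=1$, because $S\not\subset L$. Also $\mu(G\sm L)\ge n/2>1$. By Lemmas \ref{uncross} and \ref{rigid}, a maximal tight subset of $L$ would be a.e.\ a coset of a subgroup, and this subgroup would be a fragment.

\step{Claim 2.} Let $K$ be a subgroup with $0<\mu(K)<\infty$. If a fragment $A$ with $\mu(A)\le\frac12$ meets only finitely many $K$--cosets, then $A+K=G$.

Take a fragment $E\subset A$ meeting as few cosets as possible. It has positive measure in each of them. Suppose that $E+K$ is not a coset of a subgroup. Then the difference of some two of these cosets does not stabilize $E+K$. For a suitable $e$ in this difference, $E\cap(E+e)$ is non-null, and it is then a fragment meeting fewer cosets. So $E+K$ is a coset of a subgroup, and Claim 1 applies.

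\smallskip
Put $\lambda(e)=|(S+e)\sm S|/|S|$ and $B_\rho=\{e:\lambda(e)\le\rho\}$. The function $\lambda$ is even and subadditive. If $A$ is a clean fragment of measure $\alpha$, then $\mu(A^+)=1+\alpha$, and so
\begin{equation}\label{diff}
\lambda(a-a')\le\alpha+o(1)\quad\mbox{for all }a,a'\in A .
\end{equation}
By Claim 1, each $B_\rho$ with $\rho>0$ generates $G$.

\step{Claim 3.} $\mu(B_\rho)=2\rho$ for $0<\rho<1$.

The identity $\sum_e(1-\lambda(e))=|S|$ gives $\int_0^1\mu(B_\rho)\,d\rho\le1$. Take a small clean fragment $A$ of measure $\alpha$, and an integer $j$ with $j\alpha<\rho$. By (\ref{diff}), the $j$--fold sumset $j(A-A)$ lies in $B_\rho$, so its measure is finite. If its period is null, Theorem \ref{kneser} gives $\mu(B_\rho)\ge2j\alpha$. Otherwise $j(A-A)=G$ by Claim 2. Letting $\alpha\to0$, we get $\mu(B_\rho)\ge2\rho$. The integral bound and monotonicity force equality.

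\step{Claim 4.} For every small $\rho>0$, there are a null subgroup $H$ with $G/H=\Z/q\Z$ and an arc $I\subset\Z/q\Z$ such that $\mu(S\triangle\phi^{-1}(I))\le70\rho$.

For a character $\chi$, put $\widehat S(\chi)=\sum_{b\in S}\chi(b)$. By Claim 3,
$$\sum_\chi|\widehat S(\chi)|^4=|G|\sum_e|S\cap(S+e)|^2\ge\Big(\frac23-o(1)\Big)|G||S|^3 .$$
The trivial character contributes at most $(\frac25+o(1))|G||S|^3$, and $\sum_\chi|\widehat S(\chi)|^2=|G||S|$. So some $\chi\ne1$ has $|\widehat S(\chi)|\ge|S|/2$. Comparing the sums of $\chi$ over $S$ and over $S+e$ gives $|1-\chi(e)|\le4\lambda(e)$. Hence $\arg\chi(e+e')=\arg\chi(e)+\arg\chi(e')$ whenever $e,e',e+e'\in B_{1/10}$.

Let $\rho\le1/130$. Put $D=\{(e,\arg\chi(e)):e\in B_\rho\}$, and let $\Gamma$ be the group generated by $D$. For $j\le13$, the first projection maps $jD$ injectively into $B_{j\rho}$. It maps $\Gamma$ onto $G$. After rescaling, the second projection is a morphism $\psi$ from $\Gamma$ onto the (hyper)integers. Identify its kernel with a subgroup $H$ of $G$. Then $G/H=\Z/q\Z$ for some $q$, and $\phi$ is induced by $\psi$.

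Choose $x\in D$ with $m=\psi(x)$ maximal. Put $Q=\Gamma/\langle x\rangle$, a group of order $m|H|$. The image $P$ of $D$ generates $Q$, and $|P|\ge|D|/3$. Since $13D\supset3D+\{-10,\dots,10\}x$, we have
$$\mu(3P)\le26\rho/21<4\rho/3\le2\mu(P).$$
If $3P\ne Q$, two applications of Theorem \ref{ham}(i) would give $|3P|\ge2|P|$. So $3P=Q$. In particular $\mu(Q)<2\rho$, and $\psi^{-1}[-m,m]\subset7D$.

By Claim 2, $H$ is null, since $B_\rho$ contains a small fragment and $\mu(B_\rho+H)\le3\mu(Q)<n$. As $|D|\le(2m+1)|H|$, we also get $\mu(Q)\ge\rho$.

Define $f(i)=|S\cap\phi^{-1}[i,i+m)|/(m|H|)$ for $i\in\Z/q\Z$. Then $f\circ\phi$ is an average of translates of $1_S$ by elements of $B_{7\rho}$, so
\begin{equation}\label{lone}
\|f\circ\phi-1_S\|_1\le14\rho|S| .
\end{equation}
Comparing the parts of $S$ above $i$ and above $i+m$ gives
$$\sum_i\max(f(i)-f(i+1),0)\le\frac{\rho|S|}{m|H|}\le1+o(1).$$
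So $f$ cannot descend twice from $\frac45$ to $\frac15$ in one turn of the cycle. Hence there is an arc $I$ with $f>\frac15$ on $I$ and $f<\frac45$ off $I$. Then $|f-1_I|\le4\min(f,1-f)$, while $\min(f,1-f)\circ\phi\le|f\circ\phi-1_S|$. The claim now follows from (\ref{lone}).

\smallskip
It remains to control every element of $S$. Fix a clean fragment $A$ of small measure $\alpha$, and apply Claim 4 with $\rho$ much smaller than $\alpha$. The {\em length} of an arc will mean the measure of its preimage. Thus $I$ has length $1+O(\rho)$ in a circle of length $n\ge5/2$.

By (\ref{diff}), $\phi(A)$ lies in an arc of length at most $2\alpha$ with ends $\phi(a),\phi(a')$, where $a,a'\in A$. This arc has length at least $\alpha$. So $I'=I+\{\phi(a),\phi(a')\}$ is an arc of length at least $1+\alpha-O(\rho)$, and its preimage lies in $A^+$ up to measure $O(\rho)$. Therefore $\mu(A^+\sm\phi^{-1}(I'))=O(\rho)<\alpha$.

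For every $b\in S$ we have $A+b\subset A^+$ a.e., so $\phi(A+b)$ meets $I'$. Hence $\phi(S)\subset I'-\phi(A)$, and $\mu(w(S))\le1+5\alpha$. Let $\alpha\to0$ and use (\ref{wlow}).
\end{proof}

\section{Transfer lemmas}

In this section $T$ is a separating set with $|T|\ge|S|$. We say that a set $Z$ {\em escapes} if $-T^*$ covers $-Z$. This means that, for some $\delta>0$, each $z\in Z$ has $z+b\in T^*$ for at least $\delta|S|$ elements $b\in S$. By (\ref{pairs}), $T\cap Z$ is then null. The next lemma counts points exactly, even in null sets.

\begin{lemma}\label{sample}
\begin{itemize}
\item[(i)] If $T$ covers $Z$ and $\theta>0$, then $|Z\sm(T+X)|\le\theta|Z|$ for some finite $X\subset S$.
\item[(ii)] Let $Z\subset T$ escape, let $X_0\subset S$ be finite and let $N$ be a finite integer. For some finite $X$ with $X_0\subset X\subset S$, the set $(T+X)\sm(T+X_0)$ contains at least $N|Z|$ points of $T^*$.
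\end{itemize}
\end{lemma}
\begin{proof}
For (i), $j$ random translates leave at most $(1-\delta)^j|Z|$ points uncovered on average. For (ii), note that $(T+X)\cap T^*$ is null for every finite $X$. So $Z+b$ contains on average at least $\delta|Z|/2$ points of $T^*\sm(T+X)$. Add such an element $b$ to $X$, and repeat.
\end{proof}

\begin{lemma}\label{periodic}
Let $H$ be a subgroup which is a fragment, and let $T\approx A=A+H$. Suppose that $T$ covers $A+S$. Suppose also that $T\sm A=Z\cup Z'$, where $Z$ escapes and $Z'+b$ is disjoint from $A+S$ for some $b\in S$. Then
$$|T+X|-|T|\ge|A+S|-|A|$$
for some finite $X\subset S$.
\end{lemma}
\begin{proof}
We may take $T^*=G\sm(A+S)$. Let $X_0$ consist of $b$ and one element of $S$ from each $H$--coset that $S$ meets. Then $T+X_0$ misses at most $|X_0||A\sm T|$ points of $A+S$, and it has at least $|Z'|$ points outside $A+S$. By Lemma \ref{sample}, we can enlarge $X_0$ so that at most $|A\sm T|$ points of $A+S$ are missed and at least $|T\sm A|$ points lie outside.
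\end{proof}

The following lemma concerns ordinary finite sets, and will be applied by transfer.

\begin{lemma}\label{cylinder}
Let $S\ni0$ be a finite generating subset of an abelian group $\Gamma$, and let $T\subset\Gamma$ be finite with $|T|\ge|S|$. Let $\psi:\Gamma\to\Z$ be a morphism and let $x\in S$ satisfy $\psi(x)>0$ and $\psi(S)\subset[0,\psi(x)]$. Let $\pi:\Gamma\to Q=\Gamma/\langle x\rangle$ be the canonical morphism, and assume that $w=|Q|\le2|S|$.

Suppose that each $z\in Q$ has $z-\pi(b)\in\pi(T)$ for at least $\delta|S|$ elements $b\in S$, where $\delta>0$. Then $|T+X|\ge|T|+\min(|S|,w)$ for some $X\subset S$ whose size is bounded in terms of $\delta$.
\end{lemma}
\begin{proof}
Put $s=|S|$, $Y=\pi(T)$, $Z=Q\sm Y$ and $m=|Z|$. Let $\omega(z)=|T\cap\pi^{-1}(z)|$, and extend $\omega$ additively to sets. Put
$$P=\pi(S),\qquad\Delta=\pi(\{a\in S:a+x\in S\}),\qquad V=P-\Delta .$$
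A fibre of $\pi$ contains at most two points of $S$, and it contains two exactly when it lies above $\Delta$. Hence $|P|+|\Delta|=s$.

If $a,a+x\in X$, then $T+X-a\supset T\cup(T+x)$ has at least $|T|+|Y|$ points above $Y$. It therefore suffices to find $\gamma=\min(s,w)-|Y|$ points above $Z$, and we may assume $\gamma>0$. Each $v\in V$ can be written $v=\pi(b-a)$ with $a,a+x,b\in S$. The translate $T+b-a$ then has $\omega(Z-v)$ points above $Z$.

\step{Case 1.} $V=Q$.

The mean of $\omega(Z-v)$ over $v\in Q$ is $|T|(1-|Y|/w)\ge\gamma$. So three translates suffice.

\step{Case 2.} $V\ne Q$.

Then $s\le w$. Put $d=w-s$, so that $m=\gamma+d$. Let $K$ be the period of $V$ and put $B=Q\sm V$. By Theorem \ref{kneser}, $|B|\le d+|K|$.

Put $m'=\min_z|Z\cap(z+V)|$. The function $\xi=\omega-1_Y$ is nonnegative, with total mass at least $\gamma$. Hence $\sum_{v\in V}\xi(Z-v)\ge\gamma m'$. Choose $v=\pi(b-a)\in V$ with $\xi(Z-v)\ge\gamma m'/w$, and start with $X=\{a,a+x,b\}$.

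Let $Z'=Z\sm\pi(T+X-a)$, a set which shrinks as $X$ grows. The number of points of $T+X-a$ above $Z$ is at least $m-|Z'|+\gamma m'/w$. So it is enough to achieve
\begin{equation}\label{goal}
|Z'|\le d+\gamma m'/w .
\end{equation}

Since $S-a$ generates $\Gamma$, some $b'\in S$ has $e=\pi(b'-a)\notin K$. Then $|B\cap(B+e)|\le|B|-|K|\le d$. All but $m'$ points of $Z$ lie in one translate of $B$. After adding $b'$ to $X$, we therefore have $|Z'|\le|Z\cap(Z+e)|\le d+2m'$.

A random further element of $S$ leaves a given point of $Z'$ uncovered with probability at most $2m/s\le4m/w$. Adding a suitable one gives
$$|Z'|\le\frac4w(d+2m')m\le\frac4w(3dw+2\gamma m')\le12\Big(d+\frac{\gamma m'}w\Big).$$
Finally, by hypothesis, each further element can be chosen to multiply $|Z'|$ by at most $1-\delta$. A bounded number of steps gives (\ref{goal}).
\end{proof}

\begin{lemma}\label{cut}
Let $H$ be a subgroup with $G/H=\Z/q\Z$, and suppose that $\phi(S)\subset[0,u]$, where $u\in\phi(S)$ and $u<q$. Put $w=u|H|$ and assume $\mu(w)=\kappa$. Let $J=(p-u,p]$ and $J'$ be arcs of $u$ residues such that
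\begin{itemize}
\item $\phi^{-1}(J)$ escapes;
\item $T$ covers $\phi^{-1}(J')$;
\item $J'$ does not contain both $p$ and $p+1$.
\end{itemize}
Then $|T+X|\ge|T|+\min(|S|,w)$ for some finite $X\subset S$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{(g,i):\phi(g)\equiv i\bmod q\}$, and call the hyperinteger $i$ the {\em level} of $(g,i)$. Lift $S$ to a set $\tilde S$ in the levels $[0,u]$, and lift $T$ to a set $\tilde T$ in the levels $(p-u,p-u+q]$. Let $x\in\tilde S$ have level $u$, so that $|\Gamma/\langle x\rangle|=w$.

The set $\tilde S$ generates $\Gamma$. Indeed, if it generated a subgroup of index $k\ge2$, then projecting that subgroup to $G$ would give $w(S)\le w/k$, contrary to (\ref{wlow}).

Put $Z=T\cap\phi^{-1}(J)$, a null set. The set $\tilde T+\tilde S$ lies in the levels $(p-u,p+q]$. Its points of level greater than $p$ project injectively to $G$, and its other points come from $Z$. Therefore
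\begin{equation}\label{loss}
|T+X|\ge|\tilde T+\tilde X|-|X||Z|\quad\mbox{for }X\subset S .
\end{equation}

The arc $J'$ lifts to $u$ consecutive levels in $(p,p+q]$, and these levels form a transversal of $\langle x\rangle$. Let $\tilde z$ be a point in them. Every representation of its projection as an element of $T+S$ lifts to a representation of $\tilde z$, except for at most $|Z|=o(|S|)$ of them.

So Lemma \ref{cylinder} applies, and gives a finite $X_0$ with $|\tilde T+\tilde X_0|\ge|T|+\min(|S|,w)$. Lemma \ref{sample}(ii), with $N=|X_0|$, recovers the loss in (\ref{loss}).
\end{proof}

\section{The $\frac{4|G|}5$--Theorem}

\begin{proposition}\label{width}
There is an absolute constant $c$ such that, if $G$ is finite and $S,T$ are as in Theorem \ref{main}, then some $X\subset S$ with $|X|\le c$ satisfies
$$|T+X|\ge|T|+\min(|S|,w(S)).$$
\end{proposition}
\begin{proof}
Otherwise, take a counterexample for every $c$ and form a nonprincipal ultraproduct. Then
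\begin{equation}\label{contra}
|T+X|<|T|+\min(|S|,w(S))\quad\mbox{for every finite }X\subset S .
\end{equation}
Thus $F(T)\le\min(1,\mu(w(S)))$. Put $R=T^*$. By (\ref{range}),
$$n\ge5/2,\qquad\mu(T)\ge1,\qquad\mu(R)\ge\min(n/5,1).$$
So (\ref{standing}) holds. In each of the following cases we contradict (\ref{contra}).

\step{Case 1.} No subgroup is a fragment.

By Proposition \ref{circle}, $\mu(w(S))=\kappa=\mu(S)=1$. Let $H$ and $u$ realize the width, and translate $S$ so that $\phi(S)\subset[0,u]$. The subgroup $H$ is null, since otherwise it would be a fragment. Hence $S\approx\phi^{-1}[0,u]$.

Let $A$ be $T$ or $-R$, made clean. Then $A$ has positive measure above some arc of length $\frac12$. This is clear if $n<\infty$. If $n=\infty$ and it failed, $A$ would be null above every arc of finite length. It would then contain two points $a,a'$ with $a+S$ and $a'+S$ disjoint, giving $F(A)\ge2$.

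As $H$ is null, there is $i$ such that $A$ has positive measure above both $[i-u/2,i]$ and $[i,i+u/2]$. For $j\in[i,i+u)$, the arc $[j-u,j]$ contains one of these two. So $A$ covers $\phi^{-1}[i,i+u)$.

Taking $A=-R$ and $p=-i$ gives an escaping arc $J=(p-u,p]$. Taking $A=T$ gives a covered arc $J'$. The set $R$ has positive measure above every arc of $u$ residues containing $p$, so $p\notin J'$. Lemma \ref{cut} contradicts (\ref{contra}).

\smallskip
In the remaining cases some subgroup is a fragment. Such subgroups have measure at most $1$, so we can choose one, $H$, which is maximal under inclusion. We use the notation of Section 3.

\step{Case 2.} $\phi(S)$ is not an arithmetic progression.

By Lemma \ref{vosper}, $h\le\frac12$ and $q\ge7$, so $\mu(T)>h$ and $\mu(R)>h$. The same lemma gives
$$1\ge F(T)\ge(u+1)h\ge\mu(S)\ge1 .$$
Hence $S\approx S+H$.

Let $A$ be the union of the cosets which meet a reduced version of $T$. Then $T$ covers $A+S$, and $T^+\approx A+S$. Both $A$ and $G\sm(A+S)$ contain at least two cosets. Since $F(T)=\mu((A+S)\sm A)+\mu(A\sm T)$, inequality (\ref{vos}) gives
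$$T\approx A\quad\mbox{and}\quad|A+S|=|A|+|S+H| .$$
For a coset $C\not\subset A$, applying (\ref{vos}) to $\phi(A\cup C)$ shows that $C+S\not\subset A+S$. So $G\sm A$ escapes. Lemma \ref{periodic} gives $|T+X|\ge|T|+|S+H|$, contrary to (\ref{contra}).

\step{Case 3.} $\phi(S)=[0,u]$, after a translation of $S$.

Now $w(S)\le u|H|$, so $F(T)\le\kappa$. Thus $T$ and $-R$ are fragments. We look for arcs $J,J'$ as in Lemma \ref{cut}. In this search we may take $T$ and $-R$ to be reduced, and we use the units of Lemma \ref{two}. Thus
$$\kappa=u,\qquad\mu(T)\ge u,\qquad\mu(R)\ge\min(q/5,u).$$
Let $A$ denote $T$ or $-R$. If $A$ meets two cosets, then it meets two at cyclic distance at most $u$. Otherwise the sets $A_i^+$ would be disjoint, and we would have $F(A)\ge2\kappa$.

\step{Subcase 3.1.} $u=1$.

It suffices to show that $T$ and $-R$ each cover a coset. Suppose that $A$ covers none. Since some $\sigma_l\ge\frac12$, all the densities $\alpha_i$ of $A$ are at most $\frac12$. As $\mu(A)\ge\frac35$, the set $A$ meets two consecutive cosets $C,C'$. If $\mu(G\sm(A\cup C\cup C'))\ge1$, then Lemmas \ref{uncross} and \ref{two} give a covered coset. Hence $q=3$, and all three $\alpha_i$ are positive.

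Lemma \ref{uncross}, applied to $A$ and $C_i$, gives $\mu(A^+\cap(C_i\cup C_{i+1}))=1+\alpha_i$. Summing over $i$, we find
$$\mu(A)=1\quad\mbox{and}\quad\mu(A^+\cap C_{i+2})=1-\alpha_i .$$
Suppose that $E=A\cap(A+e)$ is not null. Then $E$ is tight, by Lemma \ref{uncross}. There are three possibilities.
\begin{itemize}
\item $E$ has positive measure in all three cosets. The computation just made gives $\mu(E)=1$, so $E\approx A$.
\item $E$ has positive measure in exactly two cosets. Lemma \ref{two} excludes this.
\item $E\subset C_i$ a.e. Then $A^+$ and $A^++e$ are a.e.\ disjoint in $C_{i+2}$. So $\alpha_i=\alpha_{i-\phi(e)}=\frac12$, which forces $\phi(e)=0$.
\end{itemize}
Some $e$ with $\phi(e)=1$ gives a non-null $E$, and then $A+e\approx A$. So every $\alpha_i$ equals $\frac13$, and the third possibility never occurs.

By Lemma \ref{rigid}, $A$ is a.e.\ a coset of a subgroup $L$ of index $3$, and $L$ is a fragment. It follows that $T$ and $R$ are both a.e.\ cosets of $L$, and that $S$ meets exactly two $L$--cosets. Replace $H$ by $L$, which has the same order. Then $T$ and $-R$ each cover a coset, as required.

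\step{Subcase 3.2.} $u\ge2$, and $R$ meets at least two cosets.

Take $A=-R$, and let $C,C'$ be two closest cosets meeting $A$. As $\mu(A^*)\ge\mu(T)\ge2$, Lemma \ref{uncross} shows that $A\cup C\cup C'$ is a fragment. If some coset lay strictly between $C$ and $C'$, adding it would leave $(A\cup C\cup C')^+$ unchanged and would lower $F$ by $1$. This is impossible, so $C,C'$ are consecutive. By Lemma \ref{uncross}, $A\cap(C\cup C')$ is tight. Lemma \ref{two} now gives an escaping arc $J=(p-u,p]$, with $\mu(R\cap C_p)>0$.

Next take $A=T$. This set meets at least two cosets and misses $\phi^{-1}(J)$. Two closest cosets meeting $T$, and all the cosets between them, lie outside $J$. Every union in the preceding argument therefore has a complement of measure at least $\kappa$. So the argument applies again, using (\ref{iso}), and gives a covered arc $J'$. We have $p\notin J'$, since $\mu(R\cap C_p)>0$.

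\step{Subcase 3.3.} $u\ge2$, and $R$ lies in one coset.

The lower bound on $\mu(R)$ forces $q=5$, $u=2$ and $\mu(R)=1$. After translating $T$, we have $R\approx C_4$ and $T\approx C_0\cup C_1$. By Lemma \ref{two}, $T$ covers $C_1\cup C_2$, and we take $J'=\{1,2\}$.

If $\sigma_1>0$, then $C_3$ escapes. By (\ref{holes}), so does one of $C_2,C_4$, and this gives $J$.

If $\sigma_1=0$, then $\sigma_0=\sigma_2=1$. So $T$ covers $C_0\cup\dots\cup C_3$, and $C_2\cup C_4$ escapes. Any $b\in S\cap C_1$ maps $C_3$ to $C_4$. Lemma \ref{periodic}, applied to the set $C_0\cup C_1$, gives $|T+X|\ge|T|+2|H|$, contrary to (\ref{contra}).

\smallskip
In every other branch of Case 3 we have found $J$ and $J'$, and Lemma \ref{cut} contradicts (\ref{contra}).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Suppose first that $G$ is finite. If $w(S)\ge|S|$, Proposition \ref{width} gives both assertions, since $\kappa_1(S)<|S|$.

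So let $w=w(S)<|S|$ be realized by $S\subset a+\{0,d,\dots,kd\}+K$. By (\ref{range}), $|G|>5w/2$. Hence $S+K\ne G$ and $\kappa_1(S)\le w$, and Proposition \ref{width} gives (i).

It remains to check that $\phi(S)$ is a progression. Suppose not, and use the constant sequence $(G,S)$ in Section 3. Lemma \ref{vosper} applies to the hyper-atom $H$, and gives $2|H|\le\kappa_1(S)\le w$. The set $A=\{0,d,\dots,(k-1)d\}+K$ satisfies
$$|A|=w>|H|,\qquad|A+S|-|A|\le w<|S|,\qquad|G\sm(A+S)|>w/2\ge|H| .$$
The same lemma gives $|A+S|-|A|\ge|S+H|$, a contradiction.

Now let $G$ be infinite. It is finitely generated. For large $m$, the finite quotient $G/m!G$ satisfies (\ref{range}), and $S+T$ maps injectively into it. If the image of $S$ has width at least $|S|$ for some large $m$, we are done. Otherwise some width $w<|S|$ occurs for infinitely many $m$. Proposition \ref{width} then gives $|T+X|\ge|T|+w$, and we also get $|jS|\le(j+1)w$ for every $j$.

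Take $x\in S-S$ of infinite order. The set $(i+j)S$ contains a translate of $iS+\{0,x,\dots,jx\}$. Letting first $j$ and then $i$ tend to infinity gives $|G/\langle x\rangle|\le w$. So $G/K\cong\Z$, where $K$ is the torsion subgroup. Choose $x$ to be the difference of two extreme elements of $S$. We find that $S$ lies in $u+1$ consecutive $K$--cosets, with $u|K|\le w<|S|$, and so it meets all of them.

Every finite subgroup $L$ lies in $K$, and $|S+L|$ is a multiple of $|L|$ greater than $u|K|$. Thus $|S+L|-|L|\ge u|K|$. By Theorem \ref{ham}(i), $\kappa_1(S)=u|K|\le w$ and $H=K$. This proves (i), and shows that $\phi(S)$ is a progression.\ \rule{1mm}{2mm}

\section{Critical pairs and sharpness}

We need Kemperman's description in the form given by Lev \cite[Theorem 2]{lev}.

\begin{theirtheorem}\label{kl}
Let $S,T$ be finite nonempty subsets of $G\ne\{0\}$, with $S+T$ aperiodic and $|S+T|=|S|+|T|-1$. Then there are a finite proper subgroup $K$ and nonempty sets $S_0\subset S$, $T_0\subset T$, each inside a $K$--coset, such that $S\sm S_0$ and $T\sm T_0$ are unions of $K$--cosets. The images $\bar S,\bar T$ in $G/K$ satisfy one of the following:
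\begin{itemize}
\item[(I)] one of them is a singleton;
\item[(II)] they are progressions with a common difference of order at least $|\bar S|+|\bar T|-1$;
\item[(III)] $\bar S+\bar T$ is a coset of a subgroup of order $|\bar S|+|\bar T|-1$;
\item[(IV)] $K=\{0\}$, and $S,T$ lie in cosets of a subgroup of order $|S|+|T|$.
\end{itemize}
If $K\ne\{0\}$, the image of $S_0+T_0$ has a unique representation in $\bar S+\bar T$.
\end{theirtheorem}

\noindent{\it Proof of Theorem \ref{crit}.}
Apply Theorem \ref{kl}. Since $S$ generates $G$ and $|S|\le|T|$, we have $2\le|\bar S|\le|\bar T|$. This excludes (I). In (III) and (IV), the subgroup mentioned is all of $G/K$.

In case (III), $S+T$ contains every $K$--coset but one, and it meets that one. Hence $|G|/5\le|G\sm(S+T)|<|K|$, and $|G/K|\le4$. In case (IV), $S+T$ misses exactly one element, so $|G|\le5$. In both cases $|\bar S|=2$ and $|\bar S+\bar T|=|\bar T|+1$, so (II) holds as well.

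It remains to show that $K=H$. Write $\bar S=[0,u]$ in the cyclic group $G/K$. In (II), only the two ends of $\bar S+\bar T$ are uniquely represented. We may therefore assume that $S$ contains the whole cosets numbered $0,\dots,u-1$. Also $S+K\ne G$ and $|S+K|-|K|=u|K|$.

Let $L$ be a finite subgroup with $S+L\ne G$. If $L\subset K$, then $|S+L|-|L|\ge u|K|$. If $L\not\subset K$, the image of $L$ in $G/K$ is nonzero, and its index exceeds $u$ because $S+L\ne G$. So $|S+L|\ge2u|K|+|L|$, and $L$ is not a $1$--fragment. By Theorem \ref{ham}(i), $K$ is the unique hyper-atom.

For sharpness, take $G=\Z/5\Z\times K$ with $K$ finite and nonzero, and put
$$S=(\{\pm1\}\times K)\cup\{0\},\qquad T=(\{\pm2\}\times K)\cup\{0\}.$$
Then $S+T=(G\sm K)\cup\{0\}$ is aperiodic, and $|S+T|=|S|+|T|-1=\frac45|G|+1$. The hyper-atom of $S$ is $K$. The progressions $\{-1,0,1\}$ and $\{-2,0,2\}$ have no common difference modulo $5$.\ \rule{1mm}{2mm}

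\begin{proposition}
Theorem \ref{main}(ii) is false for $c=3$.
\end{proposition}
\begin{proof}
Put $K=\Z/18\Z$, $G=\Z\times K$ and $S=\{0,1,3,4\}\times K$. The hyper-atom of $S$ is $K$, and $\phi(S)$ is not a progression. Obtain $T$ from $[0,4]\times K$ by deleting $\{0,1,2\}$ at the levels $1$ and $3$, and by deleting the $12$ non-multiples of $3$ at level $2$. Then $|S|=|T|=72$.

We show that $|T+X|\le143$ for every $3$--subset $X$ of $S$. Both sets are symmetric under the reflection $i\mapsto4-i$ of the levels, so the following cases suffice.
\begin{itemize}
\item $X$ has levels $0,1,4$. In $[0,8]\times K$, the set $T+X$ misses $2$ points at each of the levels $2$ and $3$, misses $12$ at level $6$, and misses $3$ at level $7$. So $|T+X|\le162-19=143$.
\item $X$ has levels $0,0,4$. Then $T+X$ misses $18$ points at the levels $5,6,7$, and at least $6$ at level $2$. So $|T+X|\le138$.
\item $X$ has lowest level $0$ and highest level $3$. Then $T+X\subset[0,7]\times K$, and it misses a point at level $1$ or at level $6$. So $|T+X|\le143$.
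\item The levels of $X$ differ by at most $2$. Then $|T+X|\le7\cdot18$.
\end{itemize}
Since $143=|S|+|T|-1$, the proposition follows.
\end{proof}

\end{document}
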